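\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{polyrule}{Rule}
\newenvironment{proofclaim}{\noindent\emph{Proof.}}{\hfill$\diamond$\par\medskip}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\MFI}{\textsc{Minimum Fill-in}}
\newcommand{\YES}{\textsc{Yes}}
\newcommand{\NO}{\textsc{No}}
\newcommand{\Go}{G^{\circ}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\mfi}{mfi}
\DeclareMathOperator{\tp}{top}

\title{A subquadratic compression for \MFI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
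\maketitle

\begin{abstract}
The \MFI{} problem asks whether a graph can be made chordal by adding at most $k$ edges. It has a classical kernel with $O(k^2)$ vertices, due to Natanzon, Shamir and Sharan. Since a chordal graph on $n$ vertices can carry $\Omega(n^2)$ bits, even a kernel with $O(k)$ vertices would not by itself give instances of subquadratic size. We show that \MFI{} can nevertheless be compressed to $O(k^{3/2}\log k)$ bits in randomized polynomial time, with one-sided error at most $2^{-k}$. Thus the quadratic lower bound known for \textsc{Vertex Cover} and \textsc{Feedback Vertex Set} fails for this problem. The proof uses two operations: splitting a vertex along the components of its non-neighborhood, and erasing the edges between vertices with nested neighborhoods. They lead to a signature that determines the minimum fill-in and takes only $2^{O(k^{3/2}\log k)}$ values on \YES-instances.
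\end{abstract}

\section{Introduction}
\label{sec:intro}

A graph is \emph{chordal} if it has no induced cycle of length at least four. We study the problem of reaching a chordal graph by adding few edges.

\begin{center}
\fbox{\parbox{0.92\linewidth}{\MFI\\[2pt]
\textbf{Input}: A graph $G=(V,E)$ and a parameter $k\in\mathbb{N}$.\\
\textbf{Question}: Is there a set $F$ of at most $k$ non-edges such that $(V,E\cup F)$ is chordal?}}
\end{center}

The problem models the choice of pivots in sparse Gaussian elimination~\cite{RTL76} and is NP-complete~\cite{Yan81}. It was among the first edge modification problems to receive a polynomial kernel, and it remains the standard example in this area~\cite{CDFG23}.

Our starting point is the work of Dumas and Perez~\cite{DP23}, who gave kernels with $O(k^2)$ vertices for edge modification toward trivially perfect graphs, a subclass of chordal graphs. They asked whether such quadratic bounds can be improved, and whether lower bounds can be proved for problems of this kind. We consider these questions for chordal graphs themselves. We measure instances in bits, as the standard lower bound techniques do.

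\paragraph*{Parameterized complexity}
A \emph{compression} of size $h$ for a parameterized problem is a polynomial-time algorithm that maps an instance $(I,k)$ to a string of at most $h(k)$ bits, which belongs to a fixed language exactly when $(I,k)$ is a \YES-instance. It is a \emph{kernel} when this language is the problem itself. We refer to~\cite{FLSZ19} for background.

Dell and van Melkebeek~\cite{DvM14} proved that, unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, problems such as \textsc{Vertex Cover} and \textsc{Feedback Vertex Set} have no compression of size $O(k^{2-\varepsilon})$ for any $\varepsilon>0$. Their bound holds for co-nondeterministic algorithms, and hence for randomized algorithms that never err on \YES-instances.

\paragraph*{Related work}
Kaplan, Shamir and Tarjan~\cite{KST99} reduced \MFI{} to graphs with $O(k^3)$ vertices, and Natanzon, Shamir and Sharan~\cite{NSS00} to graphs with $O(k^2)$ vertices. The adjacency matrix of the latter kernel has $O(k^4)$ entries. Fomin and Villanger~\cite{FV13} gave a subexponential parameterized algorithm. For \textsc{Trivially Perfect Editing}, the number of vertices went from $O(k^7)$~\cite{DP18} to $O(k^3)$~\cite{DPT23} and then to $O(k^2)$~\cite{DP23}. Recently, re-encoding techniques have given kernels with few vertices for several $H$-free edge modification problems~\cite{Meta26}. To our knowledge, no compression of subquadratic size was known for \MFI.

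The number of vertices and the number of bits are closely related for trivially perfect graphs, which are described by rooted forests. This is not so for chordal graphs. For example, take the complement of a perfect matching $x_1q_1,\dots,x_kq_k$. Add an independent set $s_1,\dots,s_k$, where $s_j$ is adjacent to $x_j$, to $q_j$, and to exactly one of $x_i,q_i$ for each $i\neq j$. Adding the $k$ pairs $x_iq_i$ gives a split graph. We thus obtain $2^{k(k-1)}$ labeled \YES-instances on $3k$ vertices.

\paragraph*{Our contribution}
We prove the following.

\begin{theorem}
\label{thm:main}
There are a language $\mathcal{L}\in\mathrm{NP}$ and a randomized polynomial-time algorithm that maps every instance $(G,k)$ of \MFI{} with $k\geq2$ to a string of $O(k^{3/2}\log k)$ bits. If $(G,k)$ is a \YES-instance then the string belongs to $\mathcal{L}$. Otherwise it belongs to $\mathcal{L}$ with probability at most $2^{-k}$.
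\end{theorem}

As in~\cite{DP23}, we look at the vertices that a solution leaves unaffected. Our main reduction rule increases the number of vertices: it splits a vertex whose non-neighborhood is disconnected. Afterwards, each unaffected vertex occupies exactly one side of an edge in the clique tree of a minimal solution, and a rule that adds forced edges bounds this tree by $O(k^{3/2})$ nodes.

The at most $2k$ affected vertices may still carry $\Omega(k^2)$ bits, as in the example. Most of this information says which of them dominate which branches of the clique tree. We show that only their \emph{number} matters for each branch. The algorithm does not know the clique tree, so we define a signature of the graph that forgets this information without referring to a solution. Finally we hash the signature, following the idea of Harnik and Naor~\cite{HN10} for compressing sparse languages.

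Theorem~\ref{thm:main} gives a randomized compression and not a kernel, and we do not prove that the exponent $3/2$ is optimal.

\paragraph*{Outline}
Section~\ref{sec:prelim} collects facts on minimal triangulations and introduces splitting. Section~\ref{sec:rules} gives the reduction rules and describes reduced instances. Section~\ref{sec:signature} studies signatures and proves Theorem~\ref{thm:main}. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$, and
\[
M_G(v)=V(G)\setminus N_G[v]
\]
for its \emph{non-neighborhood}. For a set $X$ of vertices, $N_G(X)$ consists of the vertices outside $X$ with a neighbor in $X$. An omitted subscript refers to $G$. A set $X$ is \emph{connected} if $G[X]$ is, and the \emph{components} of $X$ are the vertex sets of the components of $G[X]$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. Two vertices are \emph{twins} if they have the same closed neighborhood. A \emph{hole} is an induced cycle of length at least four. For non-adjacent $a$ and $b$, an \emph{$a,b$-separator} is a set that avoids $a$ and $b$ and meets every path between them.

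A \emph{fill set} of $G$ is a set $F$ of non-edges such that $G+F=(V,E\cup F)$ is chordal. The graph $G+F$ is then a \emph{triangulation} of $G$. Both are \emph{minimal} if no proper subset of $F$ is a fill set. The least size of a fill set is denoted by $\mfi(G)$.

We use the following classical facts (see~\cite{Gav74,Heg06}). In a chordal graph, any two non-adjacent vertices are separated by a possibly empty clique. Gluing two chordal graphs along a clique, adding a universal vertex and adding a twin all preserve chordality. Intersection graphs of subtrees of a tree are chordal, and pairwise intersecting subtrees have a common node. Finally, every chordal graph $H$ has a \emph{clique tree}: a tree $T$ whose nodes $\nu$ correspond bijectively to the maximal cliques $B_\nu$ of $H$, such that $T_v=\{\nu: v\in B_\nu\}$ is a subtree for each vertex $v$.

\begin{observation}[\cite{LB62}]
\label{obs:lb}
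If $x$ lies on no hole of $G$, then $N(C)$ is a clique for every component $C$ of $M(x)$.
\end{observation}

\begin{proof}
Two non-adjacent vertices of $N(C)$, a shortest path between them through $C$, and $x$ would form a hole.
\end{proof}

The next two lemmas gather standard properties of minimal triangulations (see~\cite{RTL76,PS97,Heg06}). We include their short proofs.

\begin{lemma}
\label{lem:minimal}
Let $H$ be a minimal triangulation of $G$, and let $S$ be a clique of $H$.
\begin{enumerate}[(i)]
\item The graphs $H-S$ and $G-S$ have the same components.
\item If $s\in S$ has $H$-neighbors in two components of $H-S$, then it has $G$-neighbors in both.
\item If $N_G[v]\subseteq N_G[u]$ then $N_H[v]\subseteq N_H[u]$, and thus $T_v\subseteq T_u$ in every clique tree of $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Glue the graphs $H[C\cup S]$ along $S$, where $C$ ranges over the components of $G-S$. The result is a triangulation of $G$ contained in $H$, so it equals $H$.

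(ii) Let $C,C'$ be the two components. The set $C\cup C'\cup\{s\}$ lies in one component of $H-(S\setminus\{s\})$, which is connected in $G$ by~(i). Within this component, $s$ is the only possible neighbor of $C$ and of $C'$.

(iii) It suffices to consider an edge $vw$ of $H$ that is not in $G$, with $w\neq u$. By minimality $H-vw$ has a hole. As $H$ is chordal, this hole has the form $v,c,w,d$. Let $S'$ be a clique separating $c$ from $d$ in $H$. It contains $v$ and $w$. By~(ii), $v$ has $G$-neighbors in two components of $H-S'$. These neighbors belong to $N_G[u]$, so $u\in S'$ and $uw$ is an edge of $H$. Finally, a maximal clique of $H$ containing $v$ lies in $N_H[u]$ and therefore contains $u$.
\end{proof}

\begin{lemma}
\label{lem:absorb}
Let $H$ be chordal, let $x$ be a vertex, and let $C$ be a component of $H[M_H(x)]$.
\begin{enumerate}[(i)]
\item Adding all edges between $x$ and $C$ preserves chordality.
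\item If $H$ is a minimal triangulation of $G$, then $C$ is connected in $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $S=N_H(C)\subseteq N_H(x)$ is a clique by Observation~\ref{obs:lb}. The graph in~(i) is obtained by adding $x$ as a universal vertex to $H[C\cup S]$ and gluing the result to $H-C$ along $S\cup\{x\}$. Part~(ii) follows from Lemma~\ref{lem:minimal}(i).
\end{proof}

Part~(i) can be applied successively to any number of components of $H[M_H(x)]$.

\paragraph*{Splitting a vertex}
The following operation will be used twice.

\begin{definition}[Splitting]
Suppose that $M(x)$ is the union of two non-empty anticomplete sets $M_1$ and $M_2$. To \emph{split} $x$ is to replace it by two adjacent vertices $x_1,x_2$, where $x_i$ is adjacent to every other vertex except those of $M_i$.
\end{definition}

The non-edges before and after splitting are in bijection: for $v\in M_i$, we identify $xv$ with $x_iv$.

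\begin{proposition}
\label{prop:split}
If $G'$ is obtained from $G$ by splitting a vertex, then $G$ and $G'$ have the same minimal fill sets.
\end{proposition}

\begin{proof}
We first show that every fill set $F$ of $G'$ is a fill set of $G$. The graph $G+F$ arises from $G'+F$ by replacing $x_1$ and $x_2$ with one vertex adjacent to their common neighbors. In a clique tree of $G'+F$, a subtree meets both $T_{x_1}$ and $T_{x_2}$ if and only if it meets the subtree $T_{x_1}\cap T_{x_2}$. Hence $G+F$ is an intersection graph of subtrees.

Next we show that every minimal fill set $F$ of $G$ is a fill set of $G'$. Let $H=G+F$, $H'=G'+F$ and $C_i=M_i\cap M_H(x)$. By Lemma~\ref{lem:absorb}(ii), each component of $H[M_H(x)]$ lies in $C_1$ or in $C_2$, so these sets are anticomplete in $H$. The graph $H'-x_2$ is $H$ with $x$ made adjacent to all of $C_2$. It is chordal by Lemma~\ref{lem:absorb}(i), and so is $H'-x_1$. A hole of $H'$ must therefore have consecutive vertices $u_2,x_1,x_2,u_1$, where $u_i\in C_i$. It has no further vertex, because $C_1\cap C_2=\emptyset$. Then $u_1u_2$ is an edge between $C_1$ and $C_2$, a contradiction.

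Thus each fill set of either graph contains a fill set of the other, and the minimal ones coincide.
\end{proof}

\section{Reduction rules}
\label{sec:rules}

Let $(G,k)$ be an instance of \MFI. A rule is \emph{safe} if it produces an equivalent instance.

\subsection{Standard reduction rules}

\begin{polyrule}
\label{rule:hole}
If a vertex lies on no hole, delete it.
\end{polyrule}

\begin{polyrule}
\label{rule:twins}
If a class of twins has more than $k+1$ vertices, delete one of them.
\end{polyrule}

\begin{lemma}[Folklore]
Rules~\ref{rule:hole} and~\ref{rule:twins} are safe.
\end{lemma}

\begin{proof}
Deleting a vertex $v$ cannot increase $\mfi$. Conversely, let $H$ be a minimal triangulation of $G-v$ with at most $k$ added edges.

For Rule~\ref{rule:hole}, each component $C$ of $M(v)$ has a clique as its neighborhood, so $N_H(C)=N_G(C)$ by Lemma~\ref{lem:minimal}(i). Add $v$ as a universal vertex to $H[N_G(v)]$, and glue on each graph $H[C\cup N_G(C)]$. This triangulates $G$ with the same added edges.

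For Rule~\ref{rule:twins}, an added edge has at most one endpoint in the class. Some remaining twin is therefore incident with no added edge, and we insert $v$ as its twin in $H$.
\end{proof}

\subsection{Forced edges and disconnected non-neighborhoods}

The kernels of~\cite{KST99,NSS00} add a non-edge when many common neighbors of its endpoints force it. We need a version that also accounts for longer paths.

Let $a,b$ be non-adjacent. For $v\notin\{a,b\}$, let $c_{ab}(v)$ be the least size of a set $Y\subseteq M(v)$ such that $(N[v]\cup Y)\setminus\{a,b\}$ is an $a,b$-separator. Let
\[
\lambda(a,b)=\min\Big\{\sum_{v\in S}c_{ab}(v)\ :\ S\text{ is an $a,b$-separator}\Big\}.
\]
All these numbers are values of minimum vertex cuts, so they can be computed in polynomial time.

\begin{polyrule}
\label{rule:forced}
If $a,b$ are non-adjacent and $\lambda(a,b)>2k$, add the edge $ab$ and decrease $k$ by one.
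\end{polyrule}

\begin{polyrule}
\label{rule:split}
If $M(x)$ has at least two components, split $x$.
\end{polyrule}

\begin{lemma}
Rules~\ref{rule:forced} and~\ref{rule:split} are safe.
\end{lemma}

\begin{proof}
Let $F$ be a fill set with $|F|\leq k$ and $ab\notin F$. Some clique $S$ of $G+F$ is an $a,b$-separator. For $v\in S$ we have $c_{ab}(v)\leq|S\cap M(v)|$, and hence $\lambda(a,b)\leq2|F|\leq2k$. So when Rule~\ref{rule:forced} applies, every fill set of size at most $k$ contains $ab$. Rule~\ref{rule:split} is safe by Proposition~\ref{prop:split}.
\end{proof}

From now on let $s=\sqrt{2k}+1$. Note that $m(m-1)\leq2k$ implies $m\leq s$.

\begin{observation}
\label{obs:forced}
Let $a,b$ be non-adjacent with $\lambda(a,b)\leq2k$.
\begin{enumerate}[(i)]
\item The set $N(a)\cap N(b)$ contains at most $k$ non-edges.
\item Let $D_1,\dots,D_m\subseteq V\setminus\{a,b\}$ be pairwise anticomplete connected sets, each containing a neighbor of $a$ and a neighbor of $b$. Then $m\leq s$.
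\end{enumerate}
\end{observation}

\begin{proof}
(i) Every $a,b$-separator contains $X=N(a)\cap N(b)$. In particular $c_{ab}(v)\geq|X\cap M(v)|$, and we sum over $v\in X$.

(ii) Every $a,b$-separator meets every $D_i$. In particular $c_{ab}(v)\geq m-1$ for $v\in D_i$, so $m(m-1)\leq\lambda(a,b)$.
\end{proof}

\subsection{Applying the rules exhaustively}

An instance is \emph{reduced} if its graph is non-empty, $k\geq0$, and none of the four rules applies.

\begin{lemma}
\label{lem:exhaustive}
In polynomial time one can either decide $(G,k)$ or compute an equivalent reduced instance whose parameter is at most $k$.
\end{lemma}

\begin{proof}
We apply the rules in any order. We answer \NO{} if $k$ becomes negative, and \YES{} if the graph becomes empty. Let $n$ be the initial number of vertices. The quantity $\sum_v\max\{|M(v)|-1,0\}$ is initially at most $n^2$. Rule~\ref{rule:split} decreases it by one, and no rule increases it. Hence there are at most $n^2$ splittings and at most $n+n^2$ deletions. Rule~\ref{rule:forced} decreases the number of non-edges, which no rule increases.
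\end{proof}

\subsection{An \texorpdfstring{$O(k^{3/2})$}{O(k\textasciicircum(3/2))} bound on the size of clique trees}
\label{subsec:tree}

Let $(G,k)$ be a reduced \YES-instance. Every vertex lies on a hole, so $k\geq1$, and every non-neighborhood is non-empty and connected. Fix a minimal fill set $F$ with $|F|\leq k$, and a rooted clique tree $T$ of $H=G+F$.

Let $\Phi(x)=\{q:xq\in F\}$. The vertex $x$ is \emph{affected} if $\Phi(x)\neq\emptyset$. For a node $\nu$, let $T^\nu$ consist of $\nu$ and its descendants, and let
\[
V_\nu=\{v:T_v\subseteq T^\nu\}.
\]
If $\nu$ has parent $\mu$, put $S_\nu=B_\nu\cap B_\mu$. Two nodes are \emph{incomparable} if neither is an ancestor of the other. In that case their sets $V_\nu$ are anticomplete. A \emph{boundary edge} of $T_x$ is an edge of $T$ with exactly one end in $T_x$.

\begin{lemma}
\label{lem:boundary}
Let $\mu\nu$ be a boundary edge of $T_x$. If $x$ is affected, then $B_\mu\cap B_\nu$ contains a vertex of $\Phi(x)$. If $x$ is unaffected, then $T_x$ is a component of $T-\mu\nu$.
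\end{lemma}

\begin{proof}
Say $\mu\in T_x$. Let $I$ be the set of vertices whose subtrees lie in the component of $T-\mu\nu$ containing $\nu$. It contains the non-empty set $B_\nu\setminus B_\mu$. Moreover $I\subseteq M_H(x)\subseteq M(x)$ and $N(I)\subseteq B_\mu\cap B_\nu\subseteq N_H(x)$.

Suppose that $B_\mu\cap B_\nu$ avoids $\Phi(x)$. Then $N(I)\subseteq N(x)$, and the connectivity of $M(x)$ gives $I=M(x)$. Thus $M_H(x)=M(x)$ and $x$ is unaffected. This proves the first statement. If $x$ is unaffected, the equality $I=M(x)$ holds for every boundary edge. Different boundary edges give disjoint sets $I$, so there is only one.
\end{proof}

For $ab\in F$, let $T_{ab}=T_a\cap T_b$. A \emph{foot} of $T_{ab}$ is a node of $T_{ab}$ with no child in $T_{ab}$.

\begin{lemma}
\label{lem:feet}
For every $ab\in F$, the subtree $T_{ab}$ has at most $s$ feet.
\end{lemma}

\begin{proof}
We may assume that there are at least two feet. Then each foot $\nu$ has its parent $\mu$ in $T_{ab}$, so $a,b\in S_\nu$. Let $D_\nu\subseteq V_\nu$ be the component of $H-S_\nu$ containing $B_\nu\setminus S_\nu$. Both $a$ and $b$ have $H$-neighbors in $D_\nu$ and in the different component containing $B_\mu\setminus S_\nu$. By Lemma~\ref{lem:minimal}, $D_\nu$ is connected in $G$ and contains $G$-neighbors of $a$ and of $b$. The feet are pairwise incomparable, so Observation~\ref{obs:forced}(ii) applies.
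\end{proof}

\begin{lemma}
\label{lem:size}
The tree $T$ has at most $1+6k+4ks$ nodes. Consequently $G$ has $O(k^{3/2})$ classes of twins and $O(k^{5/2})$ vertices.
\end{lemma}

\begin{proof}
For each node $\nu$ with parent $\mu$, choose $\beta_\nu\in B_\nu\setminus B_\mu$ and $\gamma_\nu\in B_\mu\setminus B_\nu$. By Lemma~\ref{lem:boundary}, if $\beta_\nu$ is unaffected then its subtree is $T^\nu$, and if $\gamma_\nu$ is unaffected then its subtree is $T-T^\nu$.

Suppose that $\beta_\nu$ is unaffected, and let $a,b$ be its two neighbors on a hole. Each of $a,b$ has a neighbor in $M(\beta_\nu)$, whose subtree avoids $T^\nu$. Hence $a,b\in S_\nu$ and $ab\in F$. We put $f(\nu)=ab$.

Every node $\nu$ other than the root is of one of the following four kinds.
\begin{enumerate}[(a)]
\item \emph{The vertex $\beta_\nu$ is affected.} The vertices $\beta_\nu$ are distinct, so there are at most $2k$ such nodes.

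\item \emph{The node $\nu$ has a sibling.} A leaf $\nu'$ of $T$ that is not of kind~(a) is a foot of $T_{f(\nu')}$. By Lemma~\ref{lem:feet}, $T$ has at most $2k+ks$ leaves. At most twice as many nodes have a sibling.

\item \emph{The node $\nu$ has no sibling and $\gamma_\nu$ is affected.} By Lemma~\ref{lem:boundary}, $S_\nu$ contains some $q\in\Phi(\gamma_\nu)$. The parent of $\nu$ is then a foot of $T_{\gamma_\nu q}$. There are at most $ks$ such nodes.

\item \emph{Both $\beta_\nu$ and $\gamma_\nu$ are unaffected.} Consider $m$ such nodes with the same pair $f(\nu)=ab$. Their $2m$ vertices $\beta_\nu,\gamma_\nu$ have distinct subtrees, and all belong to $N(a)\cap N(b)$. If $\nu,\nu'$ are incomparable then $\beta_\nu\beta_{\nu'}$ is a non-edge. If $\nu$ is a proper ancestor of $\nu'$ then $\gamma_\nu\beta_{\nu'}$ is a non-edge. Observation~\ref{obs:forced}(i) gives $\binom m2\leq k$, so $m\leq s$. There are at most $ks$ such nodes in all.
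\end{enumerate}
This proves the bound on $T$. The subtree of an unaffected vertex $v$ is not all of $T$, as $M(v)\neq\emptyset$, so it is one side of an edge of $T$. Unaffected vertices with the same subtree are twins. Hence there are at most $2k+2|V(T)|$ classes of twins, each of size at most $k+1$.
\end{proof}

\section{Signatures}
\label{sec:signature}

Let $(G,k)$ be a reduced instance. Choose a maximal clique $K$ of $G$ and let $W=V\setminus K$. Number the vertices of $W$ as $1,\dots,|W|$ in order of non-decreasing degree, with twins consecutive. For $x\in W$, let
\[
L(x)=\{z\in W\ :\ z<x\text{ and }N[z]\subseteq N[x]\}.
\]
Note that $z\in L(x)$ and $x\in L(u)$ imply $z\in L(u)$. Let $\Go$ be obtained from $G$ by deleting all edges $xz$ with $x\in W$ and $z\in L(x)$. Thus two vertices of $W$ are adjacent in $\Go$ exactly when they are adjacent in $G$ and neither of their closed neighborhoods in $G$ contains the other. The edges incident with $K$ are unchanged.

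\begin{definition}[Signature]
A \emph{signature} of $G$ is a triple $\sigma=(\Go[W],\cA,\cB)$ obtained from such a clique and numbering, where
\begin{itemize}
\item $\cA$ is the multiset of all components of the graphs $\Go[M(y)]$ for $y\in K$, and
\item $\cB$ is the multiset of all components of the graphs $\Go[L(x)]$ for $x\in W$.
\end{itemize}
\end{definition}

A signature can be computed in polynomial time. It consists of a graph on $\{1,\dots,|W|\}$ and two multisets of subsets of this set. It does not record which vertex produced which component.

\subsection{A signature determines the minimum fill-in}

We first show that the deleted edges may be treated as optional edges of cost zero.

\begin{lemma}
\label{lem:detach}
The number $\mfi(G)$ is the minimum of $|F\setminus E(G)|$ over all minimal fill sets $F$ of $\Go$.
\end{lemma}

\begin{proof}
A triangulation of $G$ is a triangulation of $\Go$ and contains a minimal one. So the minimum is at most $\mfi(G)$.

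For the converse, put $G_{|W|}=G$ and obtain $G_{x-1}$ from $G_x$ by deleting the edges between $x$ and $L(x)$. Then $G_0=\Go$. We claim that
\begin{equation}
\label{eq:detach}
N_{G_{x-1}}(L(x))\subseteq N_{G_{x-1}}(x).
\end{equation}
Let $u\notin L(x)$ be adjacent in $G_{x-1}$ to some $z\in L(x)$. Then $u\neq x$, and $ux\in E(G)$. Since $u\notin L(x)$, this edge can be missing from $G_{x-1}$ only if $u\in W$ and $x\in L(u)$. But then $u>x$ and $z\in L(u)$, so $uz$ is missing as well. This proves~\eqref{eq:detach}.

Given a triangulation of $G_{x-1}$, take a minimal triangulation $H$ of $G_{x-1}$ contained in it. By Lemma~\ref{lem:absorb}(ii) and~\eqref{eq:detach}, each component of $H[M_H(x)]$ lies inside $L(x)$ or avoids it. By Lemma~\ref{lem:absorb}(i), adding all missing edges between $x$ and $L(x)$ gives a triangulation of $G_x$. Doing this for $x=1,\dots,|W|$ turns any triangulation of $\Go$ into one of $G$, and only edges of $G$ are added along the way.
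\end{proof}

\begin{lemma}
\label{lem:determines}
Two reduced instances with a common signature have graphs of the same minimum fill-in.
\end{lemma}

\begin{proof}
We express $\mfi(G)$ in terms of $\sigma$ alone. Let $F$ be a minimal fill set of $\Go$, and let $H=\Go+F$. Call a non-empty set $C\subseteq W$ \emph{sealed} if it is connected in $\Go$ and every non-edge of $\Go$ inside $N_{\Go}(C)$ belongs to $F$. For $Z\in\cB$, let $g_F(Z)$ be the number of vertices of $Z$ that lie in no sealed subset of $Z$.

\begin{claim}
\label{cl:sealed}
If $Z$ is a component of $\Go[L(x)]$, then $F$ contains exactly $g_F(Z)$ pairs between $x$ and $Z$.
\end{claim}

\begin{proofclaim}
In $\Go$ the vertex $x$ has no neighbor in $Z$. A vertex $u\in N_{\Go}(Z)$ lies outside $L(x)$, and the argument for~\eqref{eq:detach} shows that $ux\in E(\Go)$. So $Z$ is a component of $\Go[M_{\Go}(x)]$.

Let $z\in Z$. If $xz\notin F$, let $C$ be the component of $H[M_H(x)]$ containing $z$. It is connected in $\Go$ by Lemma~\ref{lem:absorb}(ii), so $C\subseteq Z$. It is sealed by Observation~\ref{obs:lb}. Conversely, let $z$ lie in a sealed set $C\subseteq Z$. Then $S=N_{\Go}(C)$ is a clique of $H$, and $C$ is a component of $H-S$ by Lemma~\ref{lem:minimal}(i). As $x\notin C\cup S$, we get $xz\notin F$.
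\end{proofclaim}

Together with Lemma~\ref{lem:detach}, the claim gives
\begin{equation}
\label{eq:formula}
\mfi(G)=\min_F\Big(|F|-\sum_{Z\in\cB}g_F(Z)\Big),
\end{equation}
where $F$ ranges over the minimal fill sets of $\Go$ and the sum respects multiplicities.

Now split each $y\in K$ repeatedly in $\Go$, until it has one copy $y_A$ for each component $A$ of $\Go[M(y)]$. The resulting graph $G^\sigma$ depends only on $\sigma$. It consists of $\Go[W]$ and a clique that has, for each $A\in\cA$, one vertex with non-neighborhood $A$. By Proposition~\ref{prop:split}, $G^\sigma$ and $\Go$ have the same minimal fill sets.

It remains to check that they also have the same sealed sets. Let $C\subseteq W$ be connected in $\Go$. The non-edges inside $W$ are unchanged. Consider a non-edge $yu$ with $y\in K$ and $u\in N_{\Go}(C)$, and let $A$ be the component of $\Go[M(y)]$ containing $u$. As $C\cup\{u\}$ is connected, $C\subseteq M(y)$ holds if and only if $C\subseteq A$. Hence $yu$ lies inside $N_{\Go}(C)$ if and only if the corresponding non-edge $y_Au$ lies inside $N_{G^\sigma}(C)$. The right-hand side of~\eqref{eq:formula} can therefore be evaluated from $G^\sigma$ and $\cB$.
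\end{proof}

\subsection{Counting signatures}

Let $(G,k)$ be a reduced \YES-instance, with $K$ and a numbering of $W$ as above. We return to the notation of Section~\ref{subsec:tree}. In particular $F$ is again a minimal fill set of $G$ with $|F|\leq k$. We root $T$ at a node whose clique contains $K$, so that $V_\nu\subseteq W$ for every other node $\nu$. Let $\tp(v)$ be the node of $T_v$ closest to the root.

The subtrees of affected vertices are too expensive to describe, so we keep only a part of them.

\begin{definition}[Core]
The \emph{core} $R_x$ of an unaffected vertex $x$ is $T_x$. The core of an affected vertex $x$ is the smallest subtree of $T$ that contains $\tp(x)$ and every $T_{xq}$ with $q\in\Phi(x)$. A node $\nu$ \emph{hangs from} $x$ if $\nu\notin R_x$ and its parent belongs to $R_x$. If moreover $\nu\in T_x$, then $x$ \emph{covers} $\nu$.
\end{definition}

Note that $\tp(x)\in R_x\subseteq T_x$. If $\nu$ hangs from $x$ and is not covered by $x$, then $T^\nu$ is disjoint from $T_x$. Every node of $T_x\setminus R_x$ lies in $T^\nu$ for some node $\nu$ covered by $x$.

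\begin{lemma}
\label{lem:cover}
Suppose that $x$ covers $\nu$. Then $T^\nu\subseteq T_x$, and $T_q\cap T^\nu=\emptyset$ for every $q\in\Phi(x)$. Moreover $N[v]\subsetneq N[x]$ for every $v\in V_\nu$.
\end{lemma}

\begin{proof}
The vertex $x$ is affected, and $R_x$ avoids $T^\nu$. Hence no clique $B_\mu$ with $\mu\in T_x\cap T^\nu$ meets $\Phi(x)$. By Lemma~\ref{lem:boundary}, $T_x$ has no boundary edge inside $T^\nu$, and the first two statements follow. If $v\in V_\nu$, then the subtree of each vertex of $N[v]$ meets $T^\nu$. That vertex thus belongs to $N_H[x]\setminus\Phi(x)=N[x]$. The inclusion is strict, since twins have equal subtrees by Lemma~\ref{lem:minimal}(iii).
\end{proof}

Call two distinct vertices $v,w$ \emph{linked} if $R_v\cap R_w\neq\emptyset$ and $vw\notin F$. Linked vertices are adjacent in $G$.

\begin{observation}
\label{obs:linked}
If $v$ and $w$ are adjacent in $G$ but not linked, then one of them belongs to $V_\nu$ for a node $\nu$ covered by the other.
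\end{observation}

\begin{proof}
The subtrees $T_v$ and $T_w$ meet, so by symmetry we may assume $\tp(v)\in T_w$. Their cores are disjoint, so $\tp(v)\in T_w\setminus R_w$. Hence $\tp(v)$, and with it all of $T_v$, lies in $T^\nu$ for a node $\nu$ covered by $w$.
\end{proof}

The next lemma shows that nested neighborhoods can be recognized without knowing which nodes are covered.

\begin{lemma}
\label{lem:domination}
Let $u,v\in W$ be distinct, with $R_u\cap R_v\neq\emptyset$. Then $N[v]\subseteq N[u]$ if and only if the following conditions hold:
\begin{enumerate}[(a)]
\item $\tp(v)\in R_u$;
\item no vertex of $\Phi(u)$ is equal or linked to $v$;
\item no node hanging from $u$ belongs to $R_v\cap R_q$ for any $q\in\Phi(u)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $N[v]\subseteq N[u]$. Then~(b) holds because $\Phi(u)\subseteq M(u)$. By Lemma~\ref{lem:minimal}(iii) we have $T_v\subseteq T_u$. So $\tp(v)$ lies on the path from $\tp(u)$ to any node of $R_u\cap R_v$, which gives~(a). A node violating~(c) would be covered by $u$, contrary to Lemma~\ref{lem:cover}.

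Conversely, assume (a)--(c) and suppose that $N[v]\not\subseteq N[u]$. By~(b), $u$ and $v$ are linked. Thus $v\notin M(u)$, and $v$ has a neighbor in $M(u)$. The set $M(u)$ is connected, and it meets $K$ by the maximality of $K$. Take a path in $G[M(u)]$ from a neighbor of $v$ to a vertex of $K$, and let $w$ be its last vertex adjacent to $v$.

We show that $v$ and $w$ are linked, by excluding both cases of Observation~\ref{obs:linked}. If $v\in V_\nu$ for a node covered by $w$, then $u\in N[v]\subseteq N[w]$, although $w\in M(u)$. If $w\in V_\nu$ for a node covered by $v$, then $w\notin K$, so $w$ has a successor on the path. This successor lies in $N[w]\subseteq N[v]$, contrary to the choice of $w$.

By~(b) we get $w\notin\Phi(u)$, so $T_w$ is disjoint from $T_u$. Hence $R_v$ has a node outside $T_u$. Descending to this node from $\tp(v)\in T_u$, we find a node $\nu\in R_v\setminus T_u$ whose parent $\mu$ lies in $R_v\cap T_u$.

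If $u$ were unaffected, Lemma~\ref{lem:boundary} would put the root in $T_u$, and $K\cup\{u\}$ would be a clique of $G$. So $u$ is affected, and Lemma~\ref{lem:boundary} gives a vertex $q\in\Phi(u)\cap S_\nu$. Then $\mu\in T_{uq}\subseteq R_u\cap R_q$. In particular $\nu$ hangs from $u$, and $R_q$ meets $R_v$. By~(b) we must have $qv\in F$. But now $\nu\in T_{qv}\subseteq R_v\cap R_q$, contrary to~(c).
\end{proof}

\begin{lemma}
\label{lem:count}
The reduced \YES-instances with parameter $k$ have $2^{O(k^{3/2}\log(2k))}$ signatures in total.
\end{lemma}

\begin{proof}
Extend the numbering of $W$ to $K$, again with twins consecutive. This is possible because a class of twins lies inside the maximal clique $K$ or avoids it. We write down a \emph{record} consisting of $|W|$, $|K|$, the rooted tree $T$, the set $F$, and the cores of all vertices.

By Lemma~\ref{lem:size}, a vertex or a node is named with $O(\log(2k))$ bits. The core of an affected vertex $x$ is the union of the paths from $\tp(x)$ to the feet of the subtrees $T_{xq}$. By Lemma~\ref{lem:feet}, these cores are specified by at most $2k+2ks$ nodes altogether. By Lemma~\ref{lem:minimal}(iii), the twins of an unaffected vertex are unaffected and have the same subtree. For each such class we give its interval of numbers and one side of an edge of $T$. The record therefore has $O(k^{3/2}\log(2k))$ bits.

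The record determines the sets $V_\nu$, the nodes hanging from each vertex, and the linked pairs.

\begin{claim}
The record determines $\Go[W]$.
\end{claim}

\begin{proofclaim}
By Observation~\ref{obs:linked} and Lemma~\ref{lem:cover}, every edge of $\Go[W]$ is a linked pair. A linked pair in $W$ is an edge of $\Go$ unless its closed neighborhoods are nested, and Lemma~\ref{lem:domination} decides this from the record.
\end{proofclaim}

We treat $\cA$ and $\cB$ together. Put $P_x=L(x)$ for $x\in W$, and $P_x=M(x)$ for $x\in K$. Let
\[
Q_x=\{v\in P_x:R_v\cap R_x\neq\emptyset\}.
\]
The record determines $Q_x$. For $x\in W$ this follows from Lemma~\ref{lem:domination}, and for $x\in K$ we have $Q_x=\Phi(x)$.

Let $\nu$ hang from $x$. We say that $\nu$ is \emph{selected} by $x$ if either $x\in W$ and $x$ covers $\nu$, or $x\in K$ and $x$ does not cover $\nu$. We say that $\nu$ is \emph{attached} for $x$ if some edge of $\Go$ joins $V_\nu$ to $Q_x$. The record determines the attached nodes, though possibly not the selected ones.

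\begin{claim}
\label{cl:selected}
The set $P_x\setminus Q_x$ is the union of the sets $V_\nu$ over the nodes $\nu$ selected by $x$. Moreover, every attached node is selected.
\end{claim}

\begin{proofclaim}
Let $x\in W$. If $v\in L(x)\setminus Q_x$, then $\tp(v)\in T_x\setminus R_x$ by Lemma~\ref{lem:minimal}(iii), so $v\in V_\nu$ for a covered node $\nu$. The reverse inclusion follows from Lemma~\ref{lem:cover}. If $\nu$ is attached, some vertex of $V_\nu$ has a neighbor in $L(x)$ and is therefore adjacent to $x$ in $G$. Then $T_x$ meets $T^\nu$, so $x$ covers $\nu$.

Let $x\in K$. The set $M(x)\setminus\Phi(x)$ consists of the vertices whose subtrees avoid $T_x$. Since $R_x$ contains the root, Lemma~\ref{lem:cover} shows that the components of $T-T_x$ are the subtrees $T^\nu$ for the hanging nodes that $x$ does not cover. This gives the first statement. If $\nu$ is attached, then $T_q$ meets $T^\nu$ for some $q\in\Phi(x)$. By Lemma~\ref{lem:cover}, $x$ does not cover $\nu$.
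\end{proofclaim}

The nodes hanging from $x$ are pairwise incomparable, so their sets $V_\nu$ are pairwise anticomplete. By Claim~\ref{cl:selected}, the components of $\Go[P_x]$ are therefore
\begin{itemize}
\item the components of the subgraph of $\Go$ induced by $Q_x$ and the sets $V_\nu$ of the attached nodes, and
\item the components of $\Go[V_\nu]$, for each node $\nu$ that is selected but not attached.
\end{itemize}
The first kind is determined by the record. In the second kind, the contribution of $\nu$ does not depend on $x$. Let $a_\nu$ be the number of vertices of $K$ for which $\nu$ is selected but not attached, and let $b_\nu$ be the corresponding number for $W$. The record and these numbers determine $\cA$ and $\cB$. The numbers take $O(k^{3/2}\log(2k))$ further bits, which proves the lemma.
\end{proof}

\subsection{The compression}

We now combine Lemmas~\ref{lem:exhaustive}, \ref{lem:size}, \ref{lem:determines} and~\ref{lem:count}.

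\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an injective binary encoding of signatures, listing the adjacency matrix and the two multisets in sorted order. We prefix it with the bit $1$ and read it as the list of coefficients of a polynomial $p_\sigma\in\mathbb{F}_2[X]$. Distinct signatures give distinct polynomials. We use the fields $\mathbb{F}_{2^m}$ with $m=2\cdot3^j$, which are given explicitly by the irreducible polynomials $X^m+X^{m/2}+1$.

Let $\mathcal{L}$ consist of the triples $(1^{\ell},\xi,\eta)$, with $\xi,\eta$ in such a field, for which some reduced \YES-instance with parameter $\ell$ has a signature $\tau$ satisfying $p_\tau(\xi)=\eta$. By Lemma~\ref{lem:size}, such an instance has size polynomial in $\ell$. Together with a fill set, a clique and a numbering, it is a certificate that can be checked in polynomial time. Thus $\mathcal{L}\in\mathrm{NP}$.

Given $(G,k)$, we may assume $k\leq|V(G)|^2$, as otherwise the answer is \YES. We apply Lemma~\ref{lem:exhaustive} to obtain a reduced instance $(G',\ell)$ with $\ell\leq k$. If $G'$ has more vertices than Lemma~\ref{lem:size} allows, the answer is \NO. Whenever the answer is known, we output a fixed string inside or outside $\mathcal{L}$ accordingly.

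Otherwise we compute a signature $\sigma$ of $G'$. Let $\Sigma$ be the set of signatures of reduced \YES-instances with parameter $\ell$. The polynomials of $\sigma$ and of the members of $\Sigma$ have degree at most some $d=k^{O(1)}$. By Lemma~\ref{lem:count}, $|\Sigma|\leq2^b$ for some $b=O(k^{3/2}\log k)$. Both $d$ and $b$ can be taken as explicit functions of $k$. We choose the least $m=2\cdot3^j$ with $m\geq b+k+\log_2d$, draw $\xi\in\mathbb{F}_{2^m}$ uniformly at random, and output
\[
(1^{\ell},\ \xi,\ p_\sigma(\xi)).
\]
This string has $O(k^{3/2}\log k)$ bits.

If $(G,k)$ is a \YES-instance, then $\sigma\in\Sigma$ and the output belongs to $\mathcal{L}$. Otherwise $\mfi(G')>\ell$, so $\sigma\notin\Sigma$ by Lemma~\ref{lem:determines}. For each $\tau\in\Sigma$, the non-zero polynomial $p_\sigma-p_\tau$ has at most $d$ roots. The output thus belongs to $\mathcal{L}$ with probability at most $2^bd/2^m\leq2^{-k}$.
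\end{proof}

\section{Conclusion}
\label{sec:conclusion}

We have shown that an instance of \MFI{} can be compressed to $O(k^{3/2}\log k)$ bits, although \YES-instances on $O(k)$ vertices already carry $\Omega(k^2)$ bits. For chordal graphs, this limits the lower bounds asked for in~\cite{DP23}: unless $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, the method of~\cite{DvM14} cannot give an exponent above $3/2$.

Three questions remain. First, randomness is used only in the last step. A deterministic compression would follow from a polynomial-time way to find a short description of the signature without knowing a solution. Second, is $k\log^{O(1)}k$ achievable? The factor $\sqrt{k}$ comes from Rule~\ref{rule:forced}, which adds an edge only if it belongs to every solution. Removing this factor seems to require rules that add edges belonging merely to some optimal solution. Third, we do not know whether a genuine kernel can have subquadratic size in bits.

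\end{document}
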